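\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\qq}{{\mathbb Q}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Wr}{Wr}

\begin{document}

\title[A Ridout-type theorem for holonomic series, with applications]
{A Ridout-type theorem for holonomic series, with applications to quadrature formulas and quasi-orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


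\begin{abstract}
Let $f$ be an irrational power series satisfying a linear differential equation over $\cc(x)$. We prove that a rational function of degree $m$, all but $t$ of whose poles lie in a given number field, agrees with $f$ to order at most $m+(1+\varepsilon)t+O(\log m)$. The number field may be replaced by the field generated by all algebraic numbers of bounded degree. This strengthens the Roth-type theorem of Osgood and of D.~V. and G.~V.~Chudnovsky. It determines asymptotically, for every holonomic weight, the highest degree of a quadrature formula with $m$ nodes of which at most $t$ are irrational: the answer is $m+t$. We also bound the number of zeros of bounded degree of quasi-orthogonal polynomials, and show that Hausdorff's equations of degree $n$ require $n-d+o(n)$ nodes of algebraic degree at most $d$, uniformly for $d\le n/2$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

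Any $m$ real numbers are the nodes of a quadrature formula of degree $m-1$, while the zeros of the $m$-th orthogonal polynomial give degree $2m-1$. These zeros are usually irrational. The subject of this paper is how much irrationality each additional degree of exactness requires.

Hausdorff~\cite{Hau09} used quadrature formulas with rational nodes for the weight $e^{-y^2}$ in his treatment of Waring's problem. His formulas of degree $n$ have $m=n+1$ nodes. Sawa and Uchida~\cite[Problem~5.1]{SU18} asked which pairs $(m,n)$ are possible. Schur's results on the irreducibility of Hermite polynomials~\cite{Sch29} exclude $n=2m-1$ for $m\ge2$. Sawa and Uchida excluded $n=2m-2$ for five residue classes of $m$ modulo $8$, by a $2$-adic study of the discriminants of quasi-Hermite polynomials. In~\cite{SU20} they treated $n=2m-2$ for the Hermite, Legendre and Laguerre weights by Newton polygons, and constructed rational formulas with $n=m$. Matsumura~\cite{Mat22} obtained analogous results for the Bessel weight, allowing nodes in $\qq(\sqrt{-1})$, and stated the problem of finding the range of $n$ for an arbitrary weight. These papers leave the range $m<n<2m-2$ open in general, and their methods depend on explicit formulas for particular orthogonal polynomials. Equal weights are studied in~\cite{CXX19,MLSU25}.

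A quadrature formula is a rational approximation to the generating series $f$ of the moments, and the poles of the approximation are the reciprocals of the nodes. For most weights in use, $f$ is \emph{holonomic}, that is, it satisfies a linear differential equation over $\cc(x)$. Answering a question of Kolchin~\cite{Kol59} for such series, D.~V. and G.~V.~Chudnovsky~\cite{CC83} and Osgood~\cite{Osg85} proved the analogue of Roth's theorem: a rational function $\varphi\neq f$ of degree $m$ satisfies $\ord(f-\varphi)\le(2+\varepsilon)m+O(1)$. For algebraic numbers, Ridout~\cite{Rid57} showed that the part of a denominator composed of finitely many given primes counts with exponent $1$ instead of $2$. A finite set of primes of $\qq[x]$ is of no use in our problem, since the nodes range over all of $\qq$.

In this paper we prove that Ridout's improvement holds for all primes of bounded degree at once. Let $K$ be a number field, or the field generated by all algebraic numbers of degree at most $d$. If $\varphi$ has $t$ poles outside $K\cup\{\infty\}$, then
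\begin{equation}\label{eq:intro}
 \ord(f-\varphi)\le m+(1+\varepsilon)t+O(\log m)
\end{equation}
(Theorem~\ref{thm:main}). It follows that, for every holonomic weight, \emph{a node in $K$ is asymptotically worth one degree of exactness, and an unrestricted node is worth two} (Theorem~\ref{thm:quad}). This applies to all classical and semiclassical weights with arbitrary real parameters, for which one may take $\varepsilon=0$, and to all piecewise algebraic densities. The case $t=0$ answers the problems above up to $O(\log m)$. In the generality in which we prove \eqref{eq:intro}, the coefficients of $m$ and $t$ cannot be lowered below $1$, the logarithm cannot be removed, and holonomicity cannot be omitted.

The auxiliary Wronskian in our proof comes from the method of Osgood and the Chudnovskys, in the form due to Steinmetz~\cite{Ste86}; see also Wang~\cite{Wan96}. The new step is a $p$-adic count of its zeros. By compactness, the poles in $K$ lie in a fixed finite set of small $p$-adic discs. We show that the poles in one disc force as many zeros of the Wronskian as they would if they coincided, apart from a logarithmic loss. The estimate is in the spirit of the bounds of Dwork and Robba~\cite{DR80}, but it has to hold also on discs centred at irregular singular points.

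Section~\ref{sec:pre} collects the facts we need on measures, fields and formal solutions. Section~\ref{sec:wronskian} establishes the estimate for Wronskians, and Section~\ref{sec:approx} deduces \eqref{eq:intro}. Section~\ref{sec:app} contains the applications, a result for Hausdorff's weight in which $d$ may grow with $n$, and the examples showing sharpness. Section~\ref{sec:conclusion} lists some remaining questions.

\section{Preliminary} \label{sec:pre}

In this section we fix terminology and construct the valued field in which the proofs take place.

\subsection{Quadrature formulas and holonomic measures}

By a \emph{measure} we mean a positive Borel measure $\mu$ on $\rr$ with infinite support and finite moments $a_j=\int y^j\,d\mu$. A \emph{quadrature formula of degree $n$} with $m$ nodes is a solution of the Hausdorff-type equations
\begin{equation}\label{eq:haus}
 \sum_{i=1}^m\lambda_iy_i^j=a_j,\qquad j=0,1,\dots,n,
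\end{equation}
with distinct $y_i$. Unless we say otherwise, the nodes $y_i$ and the weights $\lambda_i$ are arbitrary complex numbers. Put $f_\mu(x)=\sum_{j\ge0}a_jx^j$. This series is not rational, because its Hankel determinants are positive. If $\ord$ denotes the order at $x=0$, then \eqref{eq:haus} is equivalent to
\begin{equation}\label{eq:contact}
 \ord\Bigl(f_\mu(x)-\sum_{i=1}^m\frac{\lambda_i}{1-y_ix}\Bigr)\ge n+1.
\end{equation}

A series $f\in\cc[[x]]$ is holonomic if and only if its coefficients satisfy a nontrivial linear recurrence with polynomial coefficients~\cite{Sta80}. We call $f$ \emph{semiclassical} if
\begin{equation}\label{eq:semi}
 f'=A_1f+A_0\qquad\text{for some }A_0,A_1\in\cc(x).
\end{equation}
We apply both words to $\mu$ when they apply to $f_\mu$. The Jacobi, Laguerre and Hermite measures are semiclassical by Pearson's equation. More generally, suppose that $\mu$ has a density which, outside a finite set, satisfies a linear differential equation with polynomial coefficients. A polynomial multiple of that equation annihilates $\mu$ as a distribution. Integration by parts then gives a recurrence for the moments, so $\mu$ is holonomic.

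\subsection{Admissible fields}

We call a subfield $K$ of $\overline\qq\subset\cc$ \emph{admissible} if it embeds in a finite extension of $\qq_p$ for some prime $p$. Number fields are admissible, and so is the field of all totally $p$-adic numbers. A $p$-adic field has only finitely many extensions of each degree. Hence, if $K$ is admissible, so is the compositum $K^{(d)}$ of all its extensions of degree at most $d$. In particular, one admissible field contains all numbers expressible by radicals of bounded order nested to a bounded depth.

Fix an admissible field $K$ and a corresponding prime $p$. We write $|\cdot|_\infty$ for the usual absolute value.

\begin{lemma}\label{lem:Omega}
There is a complete, algebraically closed, non-archimedean field $\Omega\supset\cc$, with $|p|=p^{-1}$ and $|\Omega^\times|=p^\qq$, having the following properties.
\begin{enumerate}
\item[{\rm (i)}] The closure of $K$ in $\Omega$ is a finite extension $F$ of $\qq_p$.
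\item[{\rm (ii)}] For every $\gamma\in\cc$ there is $\kappa>0$ such that $|\gamma+\nu|\ge(|\nu|_\infty+2)^{-\kappa}$ for all integers $\nu\ne-\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:Omega}]
Extend the given $p$-adic absolute value from $K$ to $\overline\qq$. Let $T$ be a transcendence basis of $\cc$ over $\overline\qq$. Give $\overline\qq(T)$ the Gauss norm, extend it to $\cc$, and let $\Omega$ be the completion. Only (ii) needs proof.

If $\gamma$ is algebraic with minimal polynomial $G\in\zz[Y]$, then $|G(-\nu)|\le C|\gamma+\nu|$. Since $G(-\nu)$ is a nonzero integer, $|G(-\nu)|\ge|G(-\nu)|_\infty^{-1}$, and (ii) follows. If $\gamma$ is transcendental, it suffices to show that $\gamma\notin\zz_p$. There is a nontrivial relation $\sum_IG_I(\gamma)T^I=0$ with $G_I\in\overline\qq[Y]$. By continuity, $|\sum_Ic_IT^I|=\max_I|c_I|$ for all $c_I$ in the closure of $\overline\qq$. Thus $\gamma\in\zz_p$ would give $G_I(\gamma)=0$ for every $I$, which is impossible.
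\end{proof}

\subsection{Formal solutions}

Let $z$ be a variable and $\theta=z\,d/dz$. We work in the universal differential extension of $\Omega((z))$, whose field of constants is $\Omega$; see~\cite[Chapter~3]{PS03}. It contains $\ell=\log z$, which is transcendental over $\Omega((z))$ and satisfies $\theta\ell=1$. For each $\alpha\in\cc[z^{-1}]$ it contains an element $E_\alpha\ne0$ with $\theta E_\alpha=\alpha E_\alpha$, where $E_0=1$ and $E_{\alpha+1}=zE_\alpha$. Elements $E_\alpha$ whose indices are incongruent modulo $\zz$ are linearly independent over $\Omega((z))[\ell]$.

The first assertion of the next lemma is the theorem of Hukuhara, Turrittin and Levelt. The second is essentially due to Clark~\cite{Cla66}.

\begin{lemma}\label{lem:formal}
Let $\cD$ be a linear differential operator of order $h$ over $\cc(x)$, and let $c\in\Omega$. After a substitution $x=c+z^e$ with a suitable integer $e\ge1$, the operator $\cD$ has $h$ linearly independent solutions of the form
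\[
 E_\alpha\sum_{l=0}^{L}G_l(z)\ell^l,\qquad\alpha\in\cc[z^{-1}],\quad G_l\in\Omega((z)).
\]
Each $G_l$ converges on a punctured disc of $\Omega$ centred at $0$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:formal}]
If $c\in\cc$, such solutions exist with $G_l\in\cc((z))$ by~\cite[Chapter~3]{PS03}. The sum $\sum_lG_l\ell^l$ is annihilated by a nonzero operator over $\cc(z)$, and this operator also annihilates $G_L$. Subtracting $G_L\ell^L$ and repeating, we see that every $G_l$ is holonomic. If $c\notin\cc$, then $c$ is an ordinary point, and the solutions are power series in $z=x-c$.

In both cases the coefficients $g_\nu$ of $G_l$ satisfy a recurrence
\[
 b_0(\nu)g_\nu=b_1(\nu)g_{\nu-1}+\dots+b_k(\nu)g_{\nu-k},
\]
where the $b_i$ are polynomials over $\Omega$, and $b_0\ne0$ has all its zeros in $\cc$. (At an ordinary point they are integers.) We may assume that $|b_i|\le1$ on $\zz$. Then $|g_J|\le C\prod_{\nu_0<\nu\le J}|b_0(\nu)|^{-1}$ for a fixed large $\nu_0$. Let $\beta$ be a zero of $b_0$, and let $\nu^*$ minimize $|\nu-\beta|$ on $\nu_0<\nu\le J$. For the other $\nu$ in this range we have $|\nu-\beta|\ge|\nu-\nu^*|$. By Lemma~\ref{lem:Omega},
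\[
 \prod_{\nu_0<\nu\le J}|\nu-\beta|\ge|\nu^*-\beta|\,|J!|\ge(J+2)^{-\kappa}p^{-J}.
\]
Hence $|g_J|$ grows at most exponentially.
\end{proof}

\section{Growth of $p$-adic Wronskians} \label{sec:wronskian}

In this section we show that a Wronskian grows with the radius almost as fast as the volume spanned by its entries.

Fix integers $L,N\ge1$, a finite set $\cA\subset\cc[z^{-1}]$ whose elements are incongruent modulo $\zz$, and radii $0<r_1<r_2<r_3$. The letter $C$ denotes constants depending only on these data. Let $\cO$ be the ring of power series over $\Omega$ converging on $|z|\le r_3$, and put
\[
 \cM=\bigoplus_{\alpha\in\cA}E_\alpha\,(\cO+\cO\ell+\dots+\cO\ell^L).
\]
An element of a single summand is \emph{pure}. A subspace of $\cM$ over $\Omega$ is \emph{graded} if it is spanned by pure elements.

Let $r_1\le r\le r_3$ and $\Lambda\ge1$. The monomials $E_\alpha z^\nu\ell^l$ and $z^\nu\ell^l$ have \emph{exponent} $\nu$ and \emph{size} $r^\nu\Lambda^l$. For a series $g$ in such monomials, $\|g\|_{r,\Lambda}$ is the maximum, over its terms, of the absolute value of the coefficient times the size of the monomial. We abbreviate $\|g\|_{r,1}$ to $\|g\|_r$. On $\cO[z^{-1},\ell]$ these norms are multiplicative and are not increased by $\theta$. On $\cM$ they are nondecreasing in $r$. We assume that $r_3$ is so small that
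\begin{equation}\label{eq:irregular}
 \|\alpha-\beta\|_r>1\quad\text{if $r\le r_3$ and $\alpha,\beta\in\cA$ have nonconstant difference.}
\end{equation}

Let $g_1,\dots,g_j$ be a basis of a subspace $V\subset\cM$. Every set of $j$ monomials determines a $j\times j$ minor of the matrix of coefficients. We define $\|g_1\wedge\dots\wedge g_j\|_{r,\Lambda}$ to be the maximum of the absolute value of this minor times the product of the $j$ sizes. A set attaining the maximum is a \emph{leading set} of $V$. This notion depends on $r$ and $\Lambda$, but not on the basis. Omitting the subscripts, we have
\begin{equation}\label{eq:hadamard}
 \|g_1\wedge\dots\wedge g_j\|\le\|g_1\wedge\dots\wedge g_{j-1}\|\,\|g_j\|\le\prod_{i=1}^j\|g_i\|.
\end{equation}
The basis is \emph{orthogonal} if the two ends are equal.

\begin{lemma}\label{lem:orth}
Fix $r$ and $\Lambda$, and let $V,V',V''$ be finite-dimensional subspaces of $\cM$.
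\begin{enumerate}
\item[{\rm (i)}] Let $\{\tau_1,\dots,\tau_j\}$ be a leading set of $V$, and let $g_i\in V$ have coefficient $\delta_{ik}$ at $\tau_k$. Then $\|g_i\|$ is the size of $\tau_i$, and $g_1,\dots,g_j$ is an orthogonal basis.
\item[{\rm (ii)}] Let $I$ be a leading set of $V'$, and suppose that no element of $V''$ involves a monomial from $I$. Then $V'\cap V''=0$, and orthogonal bases of $V'$ and $V''$ together form an orthogonal basis of $V'\oplus V''$.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:orth}]
(i) Up to sign, the coefficient of a monomial $\tau$ in $g_i$ is the minor obtained on replacing $\tau_i$ by $\tau$. The assertion follows from the maximality of the leading set.

(ii) The minor at the union of $I$ and a leading set of $V''$ is block triangular.
\end{proof}

In particular, an orthogonal basis of a subspace $V'\subset V$ extends to one of $V$: take for $V''$ the elements of $V$ which involve no monomial from $I$. Also, a graded space has an orthogonal basis of pure elements.

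For pure elements $g_i=E_{\alpha_i}G_i$ we put
\[
 W(g_1,\dots,g_j)=\det\bigl((\theta+\alpha_i)^{k-1}G_i\bigr)_{1\le i,k\le j}\in\cO[z^{-1},\ell].
\]
This is their Wronskian with respect to $\theta$, divided by $\prod_iE_{\alpha_i}$. For $j\le N$, its degree in $\ell$ is at most $NL$, its exponents are at least $-C$, and its norm is at most $C\prod_i\|g_i\|$. A change of pure basis multiplies the norms of the Wronskian and of the exterior product by the same factor. Passing to an orthogonal basis, we obtain
\begin{equation}\label{eq:upper}
 \|W(g_1,\dots,g_j)\|_{r,\Lambda}\le C\|g_1\wedge\dots\wedge g_j\|_{r,\Lambda}.
\end{equation}

The result of this section is the following. Its constant does not depend on the $g_i$.

\begin{theorem}\label{thm:wronskian}
Let $g_1,\dots,g_N\in\cM$ be pure and linearly independent. Put
\[
 W=W(g_1,\dots,g_N),\qquad
 \Delta(r)=\log_p\frac{\|g_1\wedge\dots\wedge g_N\|_r}{\|g_1\wedge\dots\wedge g_N\|_{r_1}}.
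\]
Then there is $r\in[\sqrt{r_1r_2},r_2]$ such that
\[
 \log_p\frac{\|W\|_r}{\|W\|_{r_1}}\ge\Delta(r)-C\log(\Delta(r)+2).
\]
\end{theorem}

We first reverse \eqref{eq:upper} at a radius where the space grows slowly.

\begin{lemma}\label{lem:lower}
Let $V$ be the span of the elements $g_1,\dots,g_N$ above. Let $B\ge2$ and $r_1\le r<r'=p^{1/B}r\le r_3$, with $\log_pr$ irrational. If $\|g\|_{r'}\le p\|g\|_r$ for all $g\in V$, then
\[
 \|W(g_1,\dots,g_N)\|_r\ge B^{-C}\|g_1\wedge\dots\wedge g_N\|_r.
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $C_0$ be a large constant. Choose $\Lambda\in[B^{C_0},2B^{C_0}]$ so that $1$, $\log_pr$ and $\log_p\Lambda$ are linearly independent over $\qq$, and write $\|\cdot\|=\|\cdot\|_{r,\Lambda}$. We may assume that $\Lambda$ exceeds $p$, $NL$ and the constant in \eqref{eq:upper}. Consider the series $\sum_{\nu,l\in\zz}c_{\nu l}z^\nu\ell^l$ whose terms tend to zero in this norm. A nonzero series of this kind has a unique largest term, so it can be inverted by a geometric series. These series therefore form a field, on which $\theta$ acts termwise.

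Let $k_0=k_1=0$ and $k_j=2k_{j-1}+3$ for $j\ge2$. We show by induction on $j\le N$ that
\begin{equation}\label{eq:induction}
 \|W(u_1,\dots,u_j)\|\ge\Lambda^{-k_j}\|u_1\wedge\dots\wedge u_j\|
\end{equation}
for all linearly independent pure elements $u_i\in V$. The case $j=N$ implies the lemma, since $\|W\|_r\ge\Lambda^{-NL}\|W\|$. The cases $j\le1$ are trivial. Let $j\ge2$, and assume \eqref{eq:induction} for $j-1$.

We first bound the exponent $\nu$ of the largest term of a Wronskian $X$ of $j-1$ independent pure elements of $V$. We may take these elements orthogonal. Every $g\in V$ satisfies $\|g\|_{r',\Lambda}\le\Lambda^L\|g\|_{r'}\le\Lambda^{L+1}\|g\|$. By \eqref{eq:hadamard}, \eqref{eq:upper} and the induction hypothesis,
\[
 p^{\nu/B}\|X\|\le\|X\|_{r',\Lambda}\le\Lambda^{1+N(L+1)+k_{j-1}}\|X\|.
\]
Since also $\nu\ge-C$, we obtain
\begin{equation}\label{eq:exponent}
 |\nu|_\infty\le CB\log\Lambda,
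\end{equation}
with $C$ independent of $C_0$.

To prove \eqref{eq:induction}, we may assume that $u_1,\dots,u_j$ are orthogonal. Let $u_i$ lie in the summand with index $\alpha_i$, and put
\[
 X=W(u_1,\dots,u_{j-1}),\qquad Y=W(u_1,\dots,u_{j-2},u_j),\qquad\alpha=\alpha_j-\alpha_{j-1}.
\]
Let $\gamma$ be the coefficient of $z^0\ell^0$ in $Y/X$ if $\alpha=0$, and let $\gamma=0$ otherwise. Put $H=Y/X-\gamma$. Then $u_j-\gamma u_{j-1}$ is pure, and
\[
 HX=W(u_1,\dots,u_{j-2},u_j-\gamma u_{j-1}).
\]
Jacobi's identity for Wronskians gives
\begin{equation}\label{eq:jacobi}
 W(u_1,\dots,u_{j-2})\,W(u_1,\dots,u_j)=X(\theta+\alpha)Y-Y\theta X=X^2(\theta+\alpha)H.
\end{equation}
We claim that
\begin{equation}\label{eq:derivative}
 \|(\theta+\alpha)H\|\ge\Lambda^{-2}\|H\|.
\end{equation}
If $\alpha$ is not constant, this follows from \eqref{eq:irregular}. Let $\alpha$ be constant, and let $bz^\nu\ell^l$ be the largest term of $H$. It is the quotient of the largest terms of $HX$ and $X$. Hence $|l|_\infty\le NL$, and $\nu$ satisfies a bound of the form \eqref{eq:exponent}.

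\medskip\noindent
\textbf{The case $\alpha+\nu\ne0$.}
Lemma~\ref{lem:Omega} gives $|\alpha+\nu|\ge(CB\log\Lambda)^{-\kappa}\ge\Lambda^{-1}$ when $C_0$ is large enough. The coefficient of $z^\nu\ell^l$ in $(\theta+\alpha)H$ is $(\alpha+\nu)b+(l+1)b^*$, where $b^*$ is the coefficient of $z^\nu\ell^{l+1}$ in $H$. Since $|b^*|<|b|/\Lambda$, its absolute value is at least $|b|/\Lambda$.

\medskip\noindent
\textbf{The case $\alpha+\nu=0$.}
Here $\alpha$ is an integer, so $\alpha=\nu=0$. The choice of $\gamma$ gives $l\neq0$. The coefficient of $\ell^{l-1}$ in $\theta H$ is $lb$, and $|l|\ge(NL)^{-1}\ge\Lambda^{-1}$.

\medskip
This proves \eqref{eq:derivative}. Put $\Pi=\prod_{i\le j-2}\|u_i\|$. By orthogonality and \eqref{eq:hadamard},
\[
 \|u_1\wedge\dots\wedge u_{j-2}\wedge(u_j-\gamma u_{j-1})\|\ge\Pi\|u_j\|.
\]
So the induction hypothesis and \eqref{eq:upper} give
\begin{gather*}
 \|X\|\ge\Lambda^{-k_{j-1}}\Pi\|u_{j-1}\|,\qquad
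 \|HX\|\ge\Lambda^{-k_{j-1}}\Pi\|u_j\|,\\
 \|W(u_1,\dots,u_{j-2})\|\le\Lambda\Pi.
\end{gather*}
Inserting these bounds and \eqref{eq:derivative} in \eqref{eq:jacobi}, we obtain \eqref{eq:induction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wronskian}]
We select the radius as in Borel's growth lemma. Fix $s_0\in[\sqrt{r_1r_2},r_2)$ with $\log_ps_0$ irrational, and an integer $B_0\ge2$ with $p^{2/B_0}s_0\le r_2$. Put $B_i=B_0(i+1)^2$ and $s_{i+1}=p^{1/B_i}s_i$. All $s_i$ are less than $r_2$, and $\Delta$ is nonnegative and bounded on $[r_1,r_2]$. So there is a least $i$ with $\Delta(s_{i+1})\le\Delta(s_i)+1$. Put $r=s_i$, $r'=s_{i+1}$ and $B=B_i$. Then $\Delta(r)\ge i$, and hence $B\le B_0(\Delta(r)+1)^2$.

Extend any nonzero element $g$ of the span to a basis which is orthogonal for $\|\cdot\|_{r'}$. By \eqref{eq:hadamard} and the monotonicity of the norms,
\[
 p^{-1}\le p^{\Delta(r)-\Delta(r')}\le\|g\|_r/\|g\|_{r'}.
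\]
Thus Lemma~\ref{lem:lower} applies at $r$. Together with \eqref{eq:upper} at $r_1$, it gives the theorem.
\end{proof}

\section{Rational approximation with poles in an admissible field} \label{sec:approx}

We now prove the main theorem. The degree of a rational function is its number of poles on the projective line. Zeros and poles are counted with multiplicity.

\begin{theorem}\label{thm:main}
Let $f\in\cc[[x]]$ be holonomic, let $K$ be admissible, and let $\varepsilon>0$. There is a constant $C=C(f,K,\varepsilon)$ with the following property. If $\varphi\in\cc(x)$ is different from $f$, has degree $m$, and has $t$ poles outside $K\cup\{\infty\}$, then
\[
 \ord(f-\varphi)\le m+(1+\varepsilon)t+C\log(m+2).
\]
If $f$ is semiclassical, the same holds with $\varepsilon=0$.
\end{theorem}

In this section constants may depend on $f$, $K$, $\varepsilon$ and the discs we choose, but never on $\varphi$.

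Let $F\subset\Omega$ be as in Lemma~\ref{lem:Omega}. Choose $b\in\overline\qq\setminus F$, and substitute $bx/(x+b)$ for $x$ in $f$ and $\varphi$. This preserves the hypotheses on $f$, the degree $m$ and the number $n=\ord(f-\varphi)$. The inverse image of $\mathbb P^1(F)$ is a compact set $S\subset\Omega$ containing $0$. Write $\varphi=P/Q$ with coprime polynomials of degree at most $m$. Then $Q$ has at least $m-t$ zeros in $S$. We may assume that
\begin{equation}\label{eq:large}
 n>m+C_1,
\end{equation}
where $C_1>0$ is a constant specified below. In particular $Q(0)\ne0$, and $\rho=Qf-P$ has order $n$.

\subsection{The auxiliary polynomial}

Let $\cD$ be a nonzero operator annihilating $f$. Its $j$-th symmetric power $\cD_j$ is the monic operator over $\cc(x)$ whose solution space is spanned by the products of $j$ solutions of $\cD$; see~\cite[Chapter~2]{PS03}. The order of $\cD_j$ grows at most polynomially in $j$. We can therefore fix $j$ so that the orders $h$ of $\cD_j$ and $h^+$ of $\cD_{j+1}$ satisfy
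\[
 h^+\le(1+\varepsilon)h.
\]
For $c\in S$, let $U$ and $U^+$ be the spaces of formal solutions of $\cD_j$ and $\cD_{j+1}$ at $c$. Take bases $u_1,\dots,u_h$ and $v_1,\dots,v_{h^+}$ as in Lemma~\ref{lem:formal}, with a common $e$. Let $V$ be the span of the system
\begin{equation}\label{eq:system}
 Qv_1,\dots,Qv_{h^+},\ Pu_1,\dots,Pu_h.
\end{equation}
Write $\Wr$ for the Wronskian with respect to $x$. Expand the derivatives of \eqref{eq:system} by Leibniz's rule, and use the two differential equations to eliminate derivatives of $v_i$ of order at least $h^+$ and of $u_i$ of order at least $h$. The Wronskian matrix becomes a product of two matrices. One is block diagonal, with the Wronskian matrices of $(v_i)$ and $(u_i)$ as blocks. The entries of the other are linear forms over $\cc(x)$ in $P$, $Q$ and their derivatives, and do not depend on $c$. Hence the Wronskian of \eqref{eq:system} equals
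\begin{equation}\label{eq:R}
 \frac{R}{D}\,\Wr(v_1,\dots,v_{h^+})\Wr(u_1,\dots,u_h),\qquad\deg R\le(h+h^+)m+C.
\end{equation}
Here $R,D\in\cc[x]$ are independent of $c$, and $D$ is also independent of $\varphi$. At $c=0$ we have $fU\subset U^+$, and therefore
\begin{equation}\label{eq:V0}
 V=QU^++\rho U\qquad(c=0).
\end{equation}

If $f$ satisfies \eqref{eq:semi}, we make a different choice, with $h=h^+=1$. Let $u_1=1$, and let $v_1\neq0$ solve $v_1'=A_1v_1$ at $c$. Let $w\in\Omega((z))[\ell]$ solve $w'=A_1w+A_0$, with $w=f$ for $c=0$. For $c\neq0$ we take $w=0$ if $A_0=0$. If $A_0\ne0$, we apply Lemma~\ref{lem:formal} to $\frac d{dx}\circ A_0^{-1}\circ(\frac d{dx}-A_1)$ to find a solution, and take its component in $\Omega((z))[\ell]$. We replace \eqref{eq:system} by the system $Qv_1,\ Qw-P$, whose Wronskian is
\[
 (A_0Q^2+A_1PQ+PQ'-P'Q)\,v_1.
\]
Thus \eqref{eq:R} and \eqref{eq:V0} hold again, with $U=\Omega u_1$ and $U^+=\Omega v_1$. The rest of the proof is the same for the two choices.

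\subsection{Zeros of the auxiliary polynomial}

Fix $c\in S$. By Lemma~\ref{lem:formal} we can choose $\cA$, $L$ and $r_3$, satisfying \eqref{eq:irregular}, so that all $u_i$, $v_i$ and $w$ are pure elements of $\cM$. Negative powers of $z$ are removed by subtracting integers from the elements of $\cA$. For $c=0$ we also require $f(z^e)\in\cO$. Then the system defining $V$ consists of $N=h+h^+$ pure elements. Fix any $0<r_1<r_2<r_3$. We call
\[
 |x-c|\le r_1^e\qquad\text{and}\qquad|x-c|\le r_2^e
\]
the \emph{inner} and \emph{outer} discs at $c$. The constant $C_1$ in \eqref{eq:large} depends on the choices made at $c=0$.

\begin{proposition}\label{prop:local}
We have $R\ne0$. Suppose that $Q$ has $q$ zeros in the inner disc at $c$. Put $T=h^+q$ if $c\ne0$, and $T=h^+q+hn$ if $c=0$. Then $R$ has at least $T-C\log(T+2)$ zeros in the outer disc at $c$.
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{prop:local}]
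Let $r\in[r_1,r_2]$. We regard polynomials in $x$ as polynomials in $z$, so that
\begin{equation}\label{eq:linear}
 \|x-\xi\|_r=\max(r^e,|\xi-c|).
\end{equation}
It follows that
\begin{equation}\label{eq:decayQ}
 \|g\|_{r_1}\le(r_1/r)^{eq}\|g\|_r\qquad(g\in QU^+).
\end{equation}
If $c=0$, all exponents occurring in $\rho U$ are at least $en$, and so
\begin{equation}\label{eq:decayrho}
 \|g\|_{r_1}\le(r_1/r)^{en}\|g\|_r\qquad(g\in\rho U).
\end{equation}

First let $c=0$. By Lemma~\ref{lem:orth}(i), each monomial in a leading set of $QU^+$ for $\|\cdot\|_r$ gives a largest term of some $Qv$ with $0\ne v\in U^+$. Let $\nu$ be its exponent. Norms on the fixed finite-dimensional space $U^+$ are equivalent, so $\|v\|_{r_3}\le C\|v\|_{r_1}$. Since $\deg Q\le m$,
\[
 (r_3/r)^\nu\|Qv\|_r\le\|Qv\|_{r_3}\le C(r_3/r)^{em}\|Qv\|_r.
\]
Hence $\nu\le e(m+C_1)$ for a constant $C_1$, which we take in \eqref{eq:large}. Then $\nu<en$, and Lemma~\ref{lem:orth}(ii) applies to $QU^+$ and $\rho U$. By \eqref{eq:V0} we get $\dim V=N$, so $R\ne0$. Moreover, $V$ has a basis, orthogonal for $\|\cdot\|_r$, with $h^+$ elements in $QU^+$ and $h$ elements in $\rho U$.

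If $c\ne0$, then $\dim V=N$ because $R\neq0$. By Lemma~\ref{lem:orth}, $V$ has a basis, orthogonal for $\|\cdot\|_r$, with $h^+$ elements in $QU^+$. Its other elements satisfy $\|g\|_{r_1}\le\|g\|_r$.

In both cases we apply \eqref{eq:hadamard} at $r_1$ to this basis, and use \eqref{eq:decayQ} and \eqref{eq:decayrho}. The function $\Delta$ of Theorem~\ref{thm:wronskian} does not depend on the basis, so
\[
 \Delta(r)\ge eT\log_p(r/r_1)\qquad(r_1\le r\le r_2).
\]
Now take $r$ as in that theorem, and put $T^*=\Delta(r)/(e\log_p(r/r_1))\ge T$. Since $\theta=ez^e\,d/dx$, formula \eqref{eq:R} shows that the Wronskian $W$ of our system satisfies $DW=GR$, where $0\neq G\in\cO[z^{-1},\ell]$ is independent of $\varphi$. If $R$ has $Z$ zeros in the outer disc, then \eqref{eq:linear} gives
\[
 \log_p\frac{\|W\|_r}{\|W\|_{r_1}}\le eZ\log_p(r/r_1)+C.
\]
The number $\log_p(r/r_1)$ lies between two positive constants. Theorem~\ref{thm:wronskian} therefore gives $Z\ge T^*-C\log(T^*+2)$. The right side is increasing for large $T^*$, and the proposition follows after enlarging $C$.
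\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c\in S$. The function $|x-c|$ is locally constant away from $c$, and $S$ is compact. Hence its values on $S$ can accumulate only at $0$. We can thus choose $r_1<r_2$, as small as we wish, so that every point of $S$ in the outer disc at $c$ lies in the inner disc.

Make this choice first for $c=0$. For each $c\in S$ outside the outer disc at $0$, make it so that the outer discs at $c$ and $0$ are disjoint. The discs are open, so finitely many of the outer discs cover $S$. Two discs are nested or disjoint, so we may assume that these are pairwise disjoint. The disc at $0$ is among them, and the corresponding inner discs cover $S$. None of these choices depends on $\varphi$.

The inner discs contain at least $m-t$ zeros of $Q$. Summing the bounds of Proposition~\ref{prop:local} and using \eqref{eq:R}, we obtain
\[
 h^+(m-t)+hn-C\log(m+n+2)\le\deg R\le(h+h^+)m+C.
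\]
Therefore
\[
 n\le m+\frac{h^+}{h}\,t+C\log(m+n+2).
\]
Since $t\le m$, this implies $n=O(m+1)$, and we may replace the last term by $C\log(m+2)$. Finally $h^+/h\le1+\varepsilon$ in general, and $h^+/h=1$ in the semiclassical case.
\end{proof}

\section{Number-theoretic applications} \label{sec:app}

We return to the equations \eqref{eq:haus}, first for a general measure and then for the one used by Hausdorff.

\subsection{Hausdorff-type equations}

For $m\ge1$ and $0\le t\le m$, let $n_K(m,t)$ be the highest degree of a quadrature formula for $\mu$ with $m$ nodes, at most $t$ of which lie outside $K$.

\begin{theorem}\label{thm:quad}
Let $\mu$ be a holonomic measure, let $K$ be admissible, and let $\varepsilon>0$. There is a constant $C$ such that, for all $m$ and $t$,
\[
 m+t-1\le n_K(m,t)\le m+(1+\varepsilon)t+C\log(m+2).
\]
If $\mu$ is semiclassical, we may take $\varepsilon=0$. The lower bound is realized by a formula with positive weights and real nodes, at least $m-t$ of which are rational.
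\end{theorem}
\begin{proof}[Proof of Theorem~\ref{thm:quad}]
The rational function in \eqref{eq:contact} differs from $f_\mu$, has degree at most $m$, and has at most $t$ poles outside $K\cup\{\infty\}$. So Theorem~\ref{thm:main} gives the upper bound.

For the lower bound we perturb the Gaussian formula with $m$ nodes, as Hausdorff did for $t=0$. Consider \eqref{eq:haus} with $n=m+t-1$. Its Jacobian with respect to $\lambda_1,\dots,\lambda_m,y_1,\dots,y_t$ is $\lambda_1\cdots\lambda_t$ times a confluent Vandermonde determinant. It is therefore nonzero at the Gaussian formula. By the implicit function theorem, we may move $y_{t+1},\dots,y_m$ to nearby rationals, keeping the nodes real and distinct and the weights positive.
\end{proof}

Taking $t=0$ and $K=\qq^{(d)}$, we obtain the following.

\begin{corollary}\label{cor:bounded}
Fix a holonomic measure and an integer $d\ge1$. The least number of nodes in a quadrature formula of degree $n$ whose nodes are algebraic of degree at most $d$ is $n+O(\log n)$.
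\end{corollary}

\begin{remark}
The upper bound in Theorem~\ref{thm:quad} uses only that $\sum a_jx^j$ is holonomic and irrational. It therefore covers complex weights such as the Bessel weight of~\cite{Mat22}. It also shows, for any such sequence in $K$, that the binary form $\sum_j\binom nja_jX^{n-j}Y^j$ has $K$-length $n+O(\log n)$ in the sense of Reznick~\cite{Rez10}. Indeed, an expression of this form as a combination of $m$ powers of linear forms over $K$ gives, after discarding a multiple of $Y^n$, a solution of \eqref{eq:haus} for $j\le n-1$ with at most $m$ nodes, all in $K$.
\end{remark}

\subsection{Zeros of quasi-orthogonal polynomials}

Let $\Phi_0,\Phi_1,\dots$ be the monic orthogonal polynomials of $\mu$.

\begin{theorem}\label{thm:quasi}
Let $\mu$, $K$ and $\varepsilon$ be as in Theorem~\ref{thm:quad}. There is a constant $C$ such that every polynomial
\[
 \omega=\Phi_m+b_1\Phi_{m-1}+\dots+b_s\Phi_{m-s}\qquad(0\le s\le m,\ b_i\in\cc)
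\]
has at most $s+\varepsilon m+C\log(m+2)$ zeros in $K$. If $\mu$ is semiclassical, we may take $\varepsilon=0$.
\end{theorem}
\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
Put $Q(x)=x^m\omega(1/x)$. For $j\ge0$, the coefficient of $x^{m+j}$ in $Qf_\mu$ is $\int y^j\omega\,d\mu$, which vanishes for $j<m-s$. Hence $\ord(f_\mu-P/Q)\ge2m-s$ for some $P$ of degree less than $m$. If $\omega$ has $t$ zeros outside $K$, Theorem~\ref{thm:main} gives $2m-s\le m+(1+\varepsilon)t+C\log(m+2)$. That is, $m-t\le s+\varepsilon t+C\log(m+2)$.
\end{proof}

In particular, for each $d$, only $o(m)$ zeros of $\Phi_m$ are algebraic of degree at most $d$. Theorem~\ref{thm:main} gives the same conclusion for the poles of the convergents of any irrational holonomic series, for example the square root of a polynomial. For that example, Zannier~\cite{Zan16} studied the poles of bounded degree which recur in infinitely many convergents.

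\subsection{Nodes of growing degree}

For Hausdorff's measure $e^{-y^2}dy/\sqrt\pi$ we can let $d$ grow with $n$. Here $a_{2j}=(2j-1)!!/2^j$ and $a_{2j+1}=0$. Let $M_d(n)$ be the least number of nodes in a formula of degree $n$ for this measure whose nodes are algebraic of degree at most $d$. The set of nodes need not be stable under conjugation. The next proof uses valuations in the manner of~\cite{Sch29,SU20}, but applies them to the moments.

\begin{theorem}\label{thm:growing}
Let $1\le d\le n/2$, and let $p$ be an odd prime with $2p>d\lfloor\log_pn\rfloor$. Then
\[
 n+1-2p<M_d(n)\le n+1-d.
\]
As $n\to\infty$, we therefore have $M_d(n)=n-d+o(d)$ uniformly for $2\sqrt n<d\le n/2$, and $M_d(n)=n-d+o(n)$ uniformly for $1\le d\le n/2$.
\end{theorem}
\begin{proof}[Proof of Theorem~\ref{thm:growing}]
Suppose that such a formula has $m\le n+1-2p$ nodes. Let $v$ be a valuation of $\overline\qq$ with $v(p)=1$. A node of positive valuation has valuation at least $1/d$. Let $q$ be the number of these nodes, and write
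\[
 \omega(y)=\prod_{v(y_i)>0}(y-y_i)\prod_{v(y_i)\le0}(1-y/y_i)=\sum_{i=-q}^{m-q}w_iy^{q+i}.
\]
Then $v(w_0)=0$, and $v(w_i)\ge0$ and $v(w_{-i})\ge i/d$ for $i>0$. Choose $J\equiv p-1\pmod{2p}$ with $q\le J<q+2p$. Then $J$ is even and $J\le n$. The polynomial $y^{J-q}\omega$ has degree at most $n$ and vanishes at the nodes, so
\begin{equation}\label{eq:sum}
 \sum_iw_ia_{J+i}=0.
\end{equation}
Only even $i$ contribute. For $i>0$ we have $v(a_{J+i})>v(a_J)$, since $p$ divides $J+1$. For $i=-2l<0$,
\[
 v(a_J)-v(a_{J-2l})=\sum_{j=1}^lv(J+1-2j)\le\frac lp\lfloor\log_pn\rfloor<\frac{2l}d,
\]
since $p$ divides $J+1-2j$ only when it divides $j$. Thus the term $i=0$ of \eqref{eq:sum} has smaller valuation than all the others, a contradiction.

For the upper bound, take the formula constructed in Theorem~\ref{thm:quad} with $m=n+1-d$ and $t=d$. Put $\omega_1=\prod_{i>d}(y-y_i)\in\qq[y]$ and $\omega_2=\prod_{i\le d}(y-y_i)$. The conditions
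\begin{equation}\label{eq:extension}
 \int y^j\omega_1\omega_2\,d\mu=0\qquad(0\le j<d)
\end{equation}
form a linear system over $\qq$ for the lower coefficients of $\omega_2$. Its matrix has entries $\int y^{i+j}\omega_1\,d\mu=\sum_{k\le d}\lambda_k\omega_1(y_k)y_k^{i+j}$, and so it is nonsingular. Hence $\omega_2\in\qq[y]$, and all nodes have degree at most $d$.

If $d>2\sqrt n$, let $p$ be the least odd prime exceeding $d/2$. Then $p^2>n$, and $2p=d+o(d)$ by the prime number theorem. This gives the first asymptotic formula. The second follows because $M_d(n)$ is nonincreasing in $d$.
\end{proof}

\subsection{Sharpness}

The lower bound in Theorem~\ref{thm:quad} shows that the main terms in Theorems~\ref{thm:main} and~\ref{thm:quasi} are best possible. We now show that the logarithm is needed.

\begin{proposition}\label{prop:log}
Let $d\mu=e^{-y}dy$ on $(0,\infty)$, and let $K$ be the field of totally $p$-adic numbers. If $m=p^{9k}$ with $k\ge1$, then $n_K(m,0)\ge m+k-1$.
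\end{proposition}
\begin{proof}[Proof of Proposition~\ref{prop:log}]
Here $a_j=j!$. It suffices to find $\omega\in\qq[y]$ of degree $m$, with $m$ distinct zeros in $\qq_p$, which is orthogonal to $1,y,\dots,y^{k-1}$. The interpolatory formula on its zeros then has degree $m+k-1$. Let $v$ be the $p$-adic valuation.

Write $\omega_0=\prod_{i=0}^{m-1}(y-p^2i)=\sum_{l=0}^{m-1}c_ly^{m-l}$. By the classical expression of Stirling numbers in terms of higher-order Bernoulli numbers,
\[
 c_l=\frac{(m-1)!}{(m-1-l)!}\,[X^l]\Bigl(\frac{p^2X}{\exp(p^2X)-1}\Bigr)^m.
\]
The series in parentheses lies in $1+p\zz_p[[X]]$, so its $m$-th power is congruent to $1$ modulo $m$. Hence
\begin{equation}\label{eq:small}
 \frac1{(m-1)!}\int y^j\omega_0\,d\mu\in m\zz_p\qquad(j\ge0).
\end{equation}

Put $A=\prod_{i<k}(y-p^2i)$ and $\omega_1=\omega_0/A=\sum_lc_l^*y^{m-k-l}$. Then $c_0^*=1$ and $v(c_l^*)\ge2l$. We seek $\omega=(A+A^*)\omega_1$ with $\deg A^*<k$. The orthogonality conditions are linear in $A^*$, with matrix
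\[
 H_{ij}=\frac1{(m-1)!}\int y^{i+j}\omega_1\,d\mu=\sum_lc_l^*\frac{(m-1+\delta-l)!}{(m-1)!},\qquad\delta=i+j-k+1,
\]
where $0\le i,j<k$. A term with $l<\delta$ is divisible by $m$. A term with $l\ge\delta$ has valuation at least $2l-v((l-\delta)!)\ge l+\delta$. Thus $H_{ij}$ is a unit for $\delta=0$, while $v(H_{ij})\ge\delta$ for $\delta<0$ and $v(H_{ij})\ge2\delta$ for $\delta>0$. The matrix $(p^{-3\delta/2}H_{ij})$ is therefore integral, and its reduction is an invertible antidiagonal matrix. So $(H_{ij})$ has an inverse whose entries have valuation at least $-3k/2$.

By \eqref{eq:small}, the solution $A^*\in\qq[y]$ is divisible by $p^{7k}$ in $\zz_p[y]$. Since $v(A'(p^2i))<3k$ for $0\le i<k$, Hensel's lemma shows that $A+A^*$ has $k$ distinct zeros in $\qq_p$. This remains true after a small $p$-adic perturbation of the rational zeros of $\omega_1$, with the monic factor $A+A^*$ determined as in \eqref{eq:extension}. The discriminant of $\omega$ is a rational function of these $m-k$ zeros. It is not identically zero, as we see by taking $m-k$ of the Gaussian nodes. Hence some such perturbation makes all zeros of $\omega$ distinct.
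\end{proof}

\begin{remark}
Theorem~\ref{thm:quad} fails for general measures with rational moments. Let $q=2/3$, and let $\mu$ be the lognormal measure with $a_j=q^{-j(j+1)/2}$. Its orthogonal polynomials are the Stieltjes--Wigert polynomials
\[
 \sum_{j=0}^m(-1)^j\genfrac{[}{]}{0pt}{}{m}{j}_q\,q^{j^2}y^j.
\]
The coefficient of $y^j$ has $2$-adic valuation $j^2$. The Newton polygon thus has $m$ distinct slopes, and all zeros lie in $\qq_2$. For the field $K$ of totally $2$-adic numbers we get $n_K(m,0)=2m-1$.
\end{remark}

\section{Conclusion and further remarks} \label{sec:conclusion}

We have shown that, in the rational approximation of a holonomic series, poles in an admissible field count only once. As a result, for every holonomic measure, the advantage of Gaussian quadrature over interpolation at arbitrary nodes is lost, up to a logarithm, when the nodes have bounded algebraic degree. It is recovered at the rate of one degree for each unrestricted node.

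Several questions remain. Proposition~\ref{prop:log} shows that an argument over a single field $\qq_p$ cannot remove the logarithm in general. It does not decide whether $n_K(m,0)-m$ is bounded for every holonomic measure when $K$ is a number field; the Legendre measure is a natural test case. We have also not made the constant in Theorem~\ref{thm:main} explicit, and an analogue of Theorem~\ref{thm:growing} for Jacobi measures would need further ideas. Finally, our method is one-dimensional. It gives no comparable estimate for the length of a rational Hilbert identity in three or more variables.

\end{document}
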